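\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cM}{\mathscr M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\title[The exact range of Sobolev regularity]{Singular-degenerate porous medium type equations: strong solutions and the exact range of Sobolev regularity}
\author{Claude}
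\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cauchy problem for reaction diffusion equations with the biofilm diffusion coefficient $|u|^b(1-|u|)^{-a}$. In every dimension and for all $a\geq1$ and $b>0$ we determine the exponents for which all solutions with integrable data belong to $W^{\sigma_t,p}(0,T;W^{\sigma_x,p}(\R^d))$, including every borderline case. We also show that mild solutions are strong and separate from the singular values at once. The proofs use an $L^1$-estimate for the time derivative, a nonlinear interpolation inequality and localized energy estimates.
\end{abstract}

\maketitle

\section{Introduction and main results}

We determine the space-time Sobolev regularity of solutions of the Cauchy problem
\begin{equation}\label{eq:main}
\begin{aligned}
\p_tu&=\Delta\phi(u)+f(u)&&\text{in }(0,T)\times\R^d,\\
u(0)&=u_0&&\text{on }\R^d,
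\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:phi}
\phi(r)=\int_0^r\frac{|z|^b}{(1-|z|)^a}\d z,\qquad r\in(-1,1),\quad a\geq1,\ b>0.
\end{equation}
Throughout, $d\geq1$, $0<T<\infty$, the function $f\colon[-1,1]\to\R$ has Lipschitz constant at most $L$ and satisfies $f(0)=0$, and $u_0\in L^1(\R^d;[-1,1])$.

This equation governs the biomass fraction in the biofilm model of \cite{EPL01}. For the theory in bounded domains see \cite{EZE09,HMS22}, and for interior H\"older continuity see \cite{HM22}. Lindemulder and Sonner \cite{LS23} proved that \eqref{eq:main} has a unique mild solution $u\in C([0,T];L^1(\R^d;[-1,1]))$. For $d\geq3$ they showed that it is a distributional solution and that $|u|<1$ almost everywhere. Set
\[
\kappa_t:=\frac{b+1-p}{pb},\qquad \kappa_x:=\frac{2(p-1)}{pb}.
\]
Their regularity theorem \cite[Theorem 1.2]{LS23} states that if $d\geq3$, $b\geq1$ and $2\leq p\leq b+1$, then $u\in W^{\sigma_t,p}(0,T;W^{\sigma_x,p}(\R^d))$ for $\sigma_t\in[0,\kappa_t)\cup\{0\}$ and $\sigma_x\in[0,\kappa_x)$. The question of optimality is left open there, see \cite[Remark 5.5]{LS23}.

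Our first result shows that mild solutions are strong for positive times, in every dimension.

\begin{theorem}\label{thm:strong}
The mild solution $u$ of \eqref{eq:main} belongs to $W^{1,1}_\loc((0,T];L^1(\R^d))$, satisfies $\phi(u)\in L^1((0,T)\times\R^d)$ and solves the equation in the sense of distributions. For almost every $t\in(0,T)$,
\[
\|\p_tu(t)\|_{L^1}+\|\Delta\phi(u(t))\|_{L^1}+\|\phi(u(t))\|_{L^\infty}\leq\frac Ct,
\]
where $C$ depends only on $d,a,b,L,T$ and $\|u_0\|_{L^1}$. In particular, $\|u(t)\|_{L^\infty}<1$ for all $t>0$.
\end{theorem}

Our second and principal result is a complete description of the Sobolev regularity.

\begin{theorem}\label{thm:main}
Fix $d,a,b,f$ and $T$ as above. Let $1\leq p<\infty$ and $\sigma_t,\sigma_x\geq0$. The mild solution of \eqref{eq:main} belongs to
\[
W^{\sigma_t,p}(0,T;W^{\sigma_x,p}(\R^d))
\]
for every $u_0\in L^1(\R^d;[-1,1])$ if and only if one of the following conditions holds:
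\begin{enumerate}[(A)]
\item $\sigma_t+\frac{\sigma_x}2<\frac1p$ and $\sigma_x\leq\kappa_x$;
\item $\sigma_t+\frac{\sigma_x}2=\frac1p$, $\sigma_x<\kappa_x$ and $p\geq2$.
\end{enumerate}
In these cases the norm of $u$ is bounded in terms of $d,a,b,L,T$, the exponents and $\|u_0\|_{L^1}$. In all other cases there is a counterexample with $0\leq u_0\leq\frac34$.
\end{theorem}

Note that $\kappa_t+\kappa_x/2=1/p$. For $1<p<b+1$ the admissible pairs therefore form a trapezoid, which strictly contains the rectangle of \cite{LS23}. The edge $\sigma_x=\kappa_x$ is included, the slanted edge is included exactly when $p\geq2$, and their common corner $(\kappa_t,\kappa_x)$ is excluded. For $p>b+1$ the conditions involving $\kappa_x$ are void. The range does not depend on $a$, $d$ or $f$.

The proof in \cite{LS23} uses velocity averaging, as developed for porous medium type equations in \cite{TT07,Ge21,GST20,GS23}. For the porous medium equation itself, Gess, Sauer and Tadmor obtained the range $\sigma_t<\kappa_t$, $\sigma_x<\kappa_x$ for integrable data \cite[Theorem 1.1]{GST20}. For data that are also bounded, \cite[Theorem 1.2]{GST20} gives the region $\sigma_t+\sigma_x/2<1/p$, $\sigma_x<\kappa_x$. To our knowledge the two critical edges have not been reached before, even for that equation. Our argument for (A) also applies to it, with unbounded data.

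\begin{corollary}\label{cor:pme}
Let $u$ be the mild solution of $\p_tu=\Delta(|u|^bu)$ with $u(0)\in L^1(\R^d)$, and let $1<p<b+1$. Then $u\in W^{\sigma_t,p}(0,T;W^{\kappa_x,p}(\R^d))$ for all $\sigma_t\in[0,\kappa_t)$.
\end{corollary}

We do not use kinetic formulations. Our method does use the form $f(u)$ of the source, and we make no claim about the arbitrary integrable sources or the other nonlinearities allowed in \cite{GST20,GS23} and \cite[Theorem 5.4]{LS23}.

The paper is organized as follows. Section \ref{sec:pre} collects known facts and introduces a dense class of regular solutions. In Section \ref{sec:strong} we adapt the estimates of Aronson, B\'enilan, Crandall and Pierre \cite{AB79,BC81b,CP82}, localize the set where $\phi(u)$ is large, and prove Theorem \ref{thm:strong}. Section \ref{sec:interp} contains the interpolation inequality behind (A). We prove the sufficiency of (A) and (B) in Section \ref{sec:reg} and their necessity in Section \ref{sec:opt}.

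\section{Preliminaries}\label{sec:pre}

\subsection{Notation and function spaces}

We set $m:=b+1$, $M:=\|u_0\|_{L^1}$ and $Q:=(0,T)\times\R^d$, and $\iint$ denotes integration over $Q$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$, $\|\cdot\|_\cM$ for the total variation of a measure, and $r^\pm:=\max\{\pm r,0\}$. Constants implicit in $\lesssim$ and $\eqsim$ may depend on $d,a,b,L,T$, on the exponents, and on an upper bound for $M$.

For non-integer $s$, $W^{s,q}$ is the Sobolev--Slobodetskii space, and $W^{0,q}=L^q$. Let
\[
\square_zv:=v(\cdot+z)-2v+v(\cdot-z),\qquad
[v]_{s,q}^q:=\int_{\R^d}\frac{\|\square_zv\|_q^q}{|z|^{d+sq}}\d z.
\]
If $s\in(0,2)\setminus\{1\}$ or $(s,q)=(1,2)$, then $\|v\|_q+[v]_{s,q}$ is an equivalent norm on $W^{s,q}(\R^d)$. For $s\in(0,2)$, $\|v\|_q+\sup_z|z|^{-s}\|\square_zv\|_q$ is an equivalent norm on the Besov space $B^s_{q,\infty}(\R^d)$, see \cite{Tr83}. We use the following Gagliardo--Nirenberg inequality \cite[Theorem 1]{BM18}: for $s>0$, $1<q<\infty$ and $0<\vartheta<1$,
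\begin{equation}\label{eq:GN}
\|v\|_{W^{\vartheta s,p}}\lesssim\|v\|_1^{1-\vartheta}\|v\|_{W^{s,q}}^{\vartheta},\qquad \frac1p=1-\vartheta+\frac\vartheta q.
\end{equation}
Kato's inequality states that $\Delta h^+\geq\one_{\{h>0\}}\Delta h$ if $h,\Delta h\in L^1_\loc$. If $h$ has compact support and $c\geq0$, it implies
\begin{equation}\label{eq:kato}
\int_{\{h>c\}}\Delta h\leq0,\qquad\|\Delta(h-c)^+\|_\cM\leq2\|\Delta h\|_1.
\end{equation}

\subsection{Mild solutions}

The following facts are taken from \cite{Ba10,BC81a} and \cite[Theorems 3.1, 3.2, 4.17 and Corollary 4.5]{LS23}. A \emph{strong} solution is a distributional solution in $W^{1,1}(0,T;L^1(\R^d))$.

\begin{proposition}\label{prop:mild}
Let $I\ni0$ be an open interval and $\psi\colon I\to\R$ an increasing $C^1$-bijection with $\psi(0)=0$.
\begin{enumerate}[(i)]
\item For $u_0\in L^1(\R^d;\overline I)$ and $F\in L^1(Q)$, the problem $\p_tu=\Delta\psi(u)+F$, $u(0)=u_0$, has a unique mild solution. The same holds with a Lipschitz source $f(u)$, $f(0)=0$. Strong solutions are mild solutions.
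\item Any two mild solutions satisfy
\[
\|(u-\tilde u)^+(t)\|_1\leq\|(u_0-\tilde u_0)^+\|_1+\int_0^t\int_{\{u\geq\tilde u\}}(F-\tilde F)^+.
\]
\item Let $\psi_n$ be functions of the same type that converge pointwise to $\psi$, all being extended by $\pm\infty$ outside their domains. If the data converge in $L^1$, then the mild solutions converge in $C([0,T];L^1(\R^d))$.
\end{enumerate}
\end{proposition}

By Gronwall's lemma, solutions of \eqref{eq:main} satisfy $\|u(t)-\tilde u(t)\|_1\leq e^{Lt}\|u_0-\tilde u_0\|_1$. Likewise $u\leq\tilde u$ whenever $u_0\leq\tilde u_0$ and $\tilde u$ has a source $\tilde F\geq f(\tilde u)$. Since $\phi$ is odd, $-u$ solves an equation of the same form. We regard all solutions as defined for all $t\geq0$.

\subsection{Regular solutions}

We call $u_0$, and the corresponding solution, \emph{regular} if $u_0^\pm\in C_c^\infty(\R^d)$ and $\|u_0\|_\infty<1$. Such data are dense in $L^1(\R^d;[-1,1])$. They satisfy $\Delta\phi(u_0)\in L^\infty$, because $|\nabla u_0^\pm|^2\leq Cu_0^\pm$. We always write $w:=\phi(u)$.

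\begin{lemma}\label{lem:regular}
Let $u$ be regular. On $[0,T]$ it is supported in a ball and satisfies $|u|\leq1-c$, where the ball and $c>0$ depend on $u_0$ only through its support and $\|u_0\|_\infty$. Moreover, $w\in H^1(Q)$ and $\p_tu,\Delta w\in L^\infty(0,T;L^1(\R^d))$.
\end{lemma}

\begin{proof}
We use a barrier familiar from tumour growth models \cite{PQV14}. The function $P(r):=\int_0^r\phi'(z)z^{-1}\d z$ maps $[0,1)$ onto $[0,\infty)$. Let
\[
\Pi:=\gamma\big(R_0^2e^{4\gamma t}-|x|^2\big)^+,\qquad U:=P^{-1}(\Pi),\qquad\gamma:=1+L.
\]
Then $\nabla\phi(U)=U\nabla\Pi$ is continuous and $\p_tU,\Delta\phi(U)\in L^1(Q)$. On $\{\Pi>0\}$,
\[
\p_tU-\Delta\phi(U)=\frac{\p_t\Pi-|\nabla\Pi|^2}{P'(U)}-U\Delta\Pi\geq2d\gamma U\geq LU.
\]
Choose $R_0$ so large that $|u_0|\leq U(0)$. Let $\tilde\phi\in C^1(\R)$ be odd, equal to $\phi$ on the range of $U$, and affine beyond it. Extend $f$ to $\R$ with the same Lipschitz constant, and let $\tilde u$ be the mild solution for $\tilde\phi$. By comparison $|\tilde u|\leq U$.

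The function $u_0$ is a stationary solution with source $-\Delta\phi(u_0)\in L^1$. Hence $\|\tilde u(h)-u_0\|_1\leq Ch$, and $\tilde u$ is Lipschitz continuous with values in $L^1$. Next, approximate $\tilde u$ by classical solutions $u_k$ of uniformly parabolic problems as in \cite[Proposition 4.1]{LS23}, with initial value $u_0$, uniformly bounded $\phi_k'$, and sources bounded in $L^2$. The standard energy estimates, obtained by testing with $\phi_k(u_k)$ and $\p_t\phi_k(u_k)$, show that $\tilde w:=\phi(\tilde u)\in H^1(Q)$ and that $\tilde u$ is a distributional solution.

It remains to see that $\p_t\tilde u$ is a function, cf.\ \cite{BG95}. The truncation $(|\tilde u|-\eps)^+\sign\tilde u$ is a Lipschitz function of $\tilde w$, with time derivative $\one_{\{|\tilde u|>\eps\}}\p_t\tilde w/\phi'(\tilde u)$. This derivative is bounded in $L^\infty(0,T;L^1)$ by the Lipschitz constant of $\tilde u$. Letting $\eps\to0$ and using monotone convergence gives $\p_t\tilde u\in L^\infty(0,T;L^1)$. Thus $\tilde u$ is a strong solution of \eqref{eq:main}, and $\tilde u=u$.
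\end{proof}

For regular solutions we put $\nabla u:=\nabla w/\phi'(u)$ on $\{u\neq0\}$ and $\nabla u:=0$ elsewhere.

\begin{lemma}\label{lem:energy}
Let $u$ be regular. For every Borel function $h\geq0$ and $t\leq T$,
\begin{equation}\label{eq:flux}
\int_0^t\int_{\R^d}h(u)\phi'(u)|\nabla u|^2\lesssim\int_{-1}^1h(r)(1-|r|+t)\d r.
\end{equation}
For every Lipschitz function $\theta\geq0$ on $\overline Q$ with $\theta(0,\cdot)=0$,
\begin{equation}\label{eq:second}
\begin{aligned}
\iint\theta\,\phi'(u)|\p_tu|^2\leq{}&\iint|\p_t\theta|\big(\tfrac12|\nabla w|^2+L|w|\big)-\iint\p_tw\,\nabla\theta\cdot\nabla w\\
&+L\int_{\R^d}\theta(T)|w(T)|.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:flux} we may assume that $h$ is bounded and vanishes near $0$. Test the equation with $\int_0^uh$. The initial term is at most $\int h(r)\|(|u_0|-|r|)^+\|_1\d r\leq M\int h(r)(1-|r|)\d r$. The source term is at most $tLe^{LT}M\int h$.

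For \eqref{eq:second}, average the equation over $(t,t+\eps)$, denote averages by a superscript $\eps$, and test with $\theta\,\p_tw^\eps$. We have $\p_tu^\eps\,\p_tw^\eps\geq0$ and $\nabla w^\eps\cdot\nabla\p_tw^\eps=\frac12\p_t|\nabla w^\eps|^2$. Fatou's lemma and $w\in H^1$ give
\[
\iint\theta\,\p_tu\,\p_tw\leq\iint\big(\tfrac12\p_t\theta|\nabla w|^2-\p_tw\,\nabla\theta\cdot\nabla w+\theta f(u)\p_tw\big).
\]
Finally, $f(u)\p_tw=\p_t\int_0^wf\circ\phi^{-1}$, and this primitive is bounded by $L|w|$. Integration by parts in time completes the proof.
\end{proof}

\section{Strong solutions}\label{sec:strong}

In this section $u$ is regular, except in the final proof.

\subsection{The time derivative}

Let $g:=\phi/\phi'$ and $\rho:=\phi\phi''/(\phi')^2$. For $0<|r|<1$,
\[
\rho(r)=|g(r)|\Big(\frac b{|r|}+\frac a{1-|r|}\Big)>0.
\]
As $r\to0$ we have $g(r)\sim r/m$ and $\rho(r)\to b/m$, so $g\in C^1(-1,1)$ with $g'=1-\rho$. As $r\to1$ we have $g(r)\sim(1-r)/(a-1)$ if $a>1$, and $g(r)\sim(1-r)|\log(1-r)|$ if $a=1$. Consequently,
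\begin{equation}\label{eq:rho}
\rho\geq\rho_0>0,\qquad(1+\rho(r))|g(r)|\lesssim|r|.
\end{equation}
We fix $T_*:=2T+1$ and $K:=(2+LT_*)/\rho_0$. The quantity $t\p_tu+Kg(u)$ used below is due to Crandall and Pierre \cite{CP82}, and the rescaling of time to B\'enilan and Crandall \cite{BC81b}.

\begin{proposition}\label{prop:CP}
For almost every $t\in(0,T_*)$,
\begin{equation}\label{eq:CP}
\|\p_tu(t)\|_1+\|\Delta w(t)\|_1\lesssim t^{-1}.
\end{equation}
If $u_0\geq0$ and $f(r)=Lr$, then $t\mapsto t^Kw(t,x)$ is non-decreasing on $(0,T_*)$ for almost every $x$.
\end{proposition}

\begin{proof}
For $\lambda>1$ let $\Psi_\lambda:=\phi^{-1}(\lambda^K\phi)$. This is the flow of the $C^1$ vector field $Kg$ at time $\log\lambda$. The function $v_\lambda(t):=\Psi_\lambda(u(\lambda t))$ is a strong solution of $\p_tv_\lambda=\Delta\phi(v_\lambda)+F_\lambda$, where
\[
F_\lambda(t)=\big[(\lambda\Psi_\lambda'(u)-\lambda^K)\p_tu+\lambda^Kf(u)\big](\lambda t).
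\]
By Lemma \ref{lem:regular}, as $\lambda\downarrow1$ we have in $L^1((0,T_*)\times\R^d)$
\begin{gather*}
\frac{u(\lambda t)-u(t)}{\lambda-1}\to t\p_tu,\qquad\frac{v_\lambda-u}{\lambda-1}\to y:=t\p_tu+Kg(u),\\
\frac{F_\lambda-f(u(\lambda t))}{\lambda-1}\to(1-K\rho(u))\p_tu+Kf(u).
\end{gather*}
By \eqref{eq:kato}, $\frac{\mathrm d}{\mathrm dt}\|v_\lambda-u\|_1\leq\int\sign(v_\lambda-u)(F_\lambda-f(u))$. Let $\varsigma$ be a weak$^*$ limit of $\sign(v_\lambda-u)$, so that $|\varsigma|\leq1$ and $\varsigma y=|y|$. Divide by $\lambda-1$, pass to the limit and insert $\p_tu=(y-Kg(u))/t$. In the sense of distributions we obtain
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\|y\|_1&\leq\int\varsigma(1-K\rho)\p_tu+KL\|u\|_1+Lt\|\p_tu\|_1\\
&\leq\frac1t\int(K\rho-1)(K|g|-|y|)+KL\|u\|_1+L\|y\|_1+LK\|g\|_1\leq\frac{C-\|y\|_1}t,
\end{align*}
where we used \eqref{eq:rho} and $K\rho-1\geq1+Lt$. So $(t\|y\|_1)'\leq C$. Since $\|y\|_1$ is bounded near $t=0$, it follows that $\|y\|_1\leq C$, which gives \eqref{eq:CP}.

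For the second claim note that $u\geq0$, and apply the same argument to $(v_\lambda-u)^-$. Now let $\varsigma\geq0$ be a weak$^*$ limit of $\one_{\{v_\lambda<u\}}$. Then
\[
\frac{\mathrm d}{\mathrm dt}\|y^-\|_1\leq-\int\varsigma\big[(1+Lt-K\rho)\p_tu+KLu\big].
\]
Where $\varsigma>0$ we have $y\leq0$ and hence $\p_tu\leq0$. So the right-hand side is non-positive. Since $\|y^-\|_1\leq t\|\p_tu\|_1\to0$ as $t\to0$, we get $y\geq0$, that is, $t\p_tw+Kw\geq0$.
\end{proof}

\subsection{Bounds for $\phi(u)$}

The next proposition shows that $w$ is very large only deep inside regions where $u_0$ is close to $1$ or to $-1$ on average.

\begin{proposition}\label{prop:pressure}
We have $\|w(t)\|_\infty\lesssim t^{-1}$ on $(0,T]$ and $\|w\|_{L^1(Q)}\lesssim1$. Moreover, for every $\delta\in(0,\frac14]$ there are open sets $\Omega_\pm\subset\R^d$ with
\begin{equation}\label{eq:Omega}
|\Omega_\pm|\leq2M,\qquad\int_{\Omega_\pm}(1\mp u_0)\leq8\delta M,
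\end{equation}
such that, with $R_\pm:=\dist(\cdot,\R^d\setminus\Omega_\pm)$ and $R:=\max\{R_+,R_-\}$,
\begin{equation}\label{eq:local}
|w(t,x)|\lesssim\delta^{-a}+\frac{R(x)^2}t\qquad\text{a.e.\ in }Q.
\end{equation}
The implicit constants do not depend on $\delta$.
\end{proposition}

\begin{proof}
By symmetry it suffices to construct $\Omega:=\Omega_+$ and to bound $w^+$. Let $\bar u\geq u^+$ be the regular solution with initial value $u_0^+$ and reaction $Lr$, and let $\bar w:=\phi(\bar u)$.

\emph{Step 1: the global bound.} For $0\leq t_1<t_2\leq T_*$ the function $\int_{t_1}^{t_2}\bar w$ is non-negative, and its Laplacian $\bar u(t_2)-\bar u(t_1)-L\int_{t_1}^{t_2}\bar u$ is bounded by $1+LT_*$. Harnack's inequality for the Poisson equation gives
\begin{equation}\label{eq:harnack}
\int_{t_1}^{t_2}\bar w(s,x)\d s\lesssim\int_{t_1}^{t_2}\bar w(s,x_0)\d s+|x-x_0|^2.
\end{equation}
By Proposition \ref{prop:CP}, for $t\leq T$,
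\begin{equation}\label{eq:AB}
\bar w(t,x)\lesssim\frac1t\int_t^{2t}\bar w(s,x)\d s\lesssim\bar w(2t,x).
\end{equation}
The set $\{\bar u(2t)>\frac12\}$ has measure $\lesssim1$. Given $x$, we can therefore choose $x_0$ with $|x-x_0|\lesssim1$ and $\bar u(2t,x_0)\leq\frac12$. Then \eqref{eq:harnack} and \eqref{eq:AB} yield $\bar w(t,x)\lesssim t^{-1}$.

\emph{Step 2: the set $\Omega$.} We argue as in Hopf's maximal ergodic lemma. Put $t_0:=\delta/(1+L)$, $N:=\phi(1-\delta)\leq\delta^{-a}$ and
\[
Y(t):=\int_0^t\bar w-Nt,\qquad\Omega:=\{x:Y(t,x)>0\text{ for some }t\in(0,t_0]\}.
\]
The function $Y$ is continuous, so $\Omega$ is open. For a given $n$ let $t_i':=i2^{-n}t_0$ and $V:=\max_{0\leq i\leq2^n}Y(t_i')$. Let $E_i$ be the set where $i$ is the smallest maximizing index. The function $V$ has compact support, and Kato's inequality for maxima gives $\Delta V\geq\sum_{i\geq1}\one_{E_i}\Delta Y(t_i')$.

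If $x\in E_i$ with $i\geq1$, then $Y(t_i',x)>Y(t_{i-1}',x)$. Hence $\bar u(s,x)>1-\delta$ for some $s\in(t_{i-1}',t_i')$, and
\[
\Delta Y(t_i',x)=\bar u(t_i',x)-u_0^+(x)-L\int_0^{t_i'}\bar u(s,x)\d s\geq1-2\delta-u_0^+(x)-o_n(x).
\]
Here $o_n(x)$ is the modulus of continuity of $\bar u(\cdot,x)$ on $[0,t_0]$, evaluated at $2^{-n}t_0$. It tends to $0$ in $L^1$, because $\bar u$ is bounded, compactly supported, and absolutely continuous in $t$ for almost every $x$. The sets $\bigcup_{i\geq1}E_i$ increase to $\Omega$ as $n\to\infty$. Since $\int\Delta V=0$, we obtain
\[
\int_\Omega(1-2\delta-u_0^+)\leq0.
\]
Thus $|\Omega|\leq2M$ and $\int_\Omega(1-u_0^+)\leq4\delta M$. As $1-u_0\leq2(1-u_0^+)$, this proves \eqref{eq:Omega}.

\emph{Step 3: the remaining bounds.} Taking a nearest point $x_0\notin\Omega$ in \eqref{eq:harnack} gives
\[
\int_0^t\bar w(s,x)\d s\lesssim Nt+R_+(x)^2,\qquad t\leq t_0.
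\]
With \eqref{eq:AB} this proves \eqref{eq:local} for $t\leq t_0/2$. For larger $t$, Step 1 gives $\bar w\lesssim\delta^{-1}$.

Finally take $\delta=\frac14$. Since $R_+\lesssim|\Omega|^{1/d}\lesssim1$, the integral of $\bar w$ over $(0,t_0)\times\Omega$ is $\lesssim1$. On the rest of $Q$ we have $\bar w\lesssim1$ and therefore $\bar w\lesssim\bar u$. Hence $\|\bar w\|_{L^1(Q)}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Approximate $u$ in $C([0,T];L^1)$ by regular solutions $u_n$. The two global bounds of Proposition \ref{prop:pressure} pass to the limit, and so does the Lipschitz estimate in time given by \eqref{eq:CP}. On $[\eps,T]$ the functions $u_n$ stay uniformly away from $\pm1$, so $u$ is a distributional solution. By \eqref{eq:flux}, and by \eqref{eq:second} with $\theta=(t-\eps)^+$, the functions $\phi(u_n)$ are bounded in $H^1((2\eps,T)\times\R^d)$. The truncation argument at the end of the proof of Lemma \ref{lem:regular} now shows that $\p_tu$ is a function with $\|\p_tu(t)\|_1\lesssim t^{-1}$.
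\end{proof}

\section{An interpolation inequality}\label{sec:interp}

The following inequality controls a function in terms of its mass and the Laplacian of its $m$-th power. Its main point is that equality is allowed in the condition on $b$.

\begin{proposition}\label{prop:interp}
Let $1<q<\infty$, $0<sq<2$ and $sq\leq2(q-1)/b$. If $v\in L^1(\R^d;[0,1])$ and $\Delta v^m$ is a finite measure, then
\begin{equation}\label{eq:interp}
[v]_{s,q}^q\leq C(d,b,s,q)\,\|v\|_1^{1-sq/2}\|\Delta v^m\|_\cM^{sq/2}.
\end{equation}
\end{proposition}

We decompose $v$ by levels, and localize each level at its natural length scale. The pieces are summed by a covering argument in the spirit of the weak type estimates of \cite{BVY21}.

\begin{proof}
Let $\mu:=|\Delta v^m|+v\d x$. It suffices to prove $[v]_{s,q}^q\lesssim\mu(\R^d)$ with a constant independent of $v$. Indeed, \eqref{eq:interp} follows by applying this to $v(\lambda\,\cdot)$ and optimizing in $\lambda$. Let $B:=B(0,2\sqrt d)$, and fix $\chi\in C_c^\infty(B)$ with $\chi\geq0$ and $\sum_{i\in\Z^d}\chi(\cdot-i)=1$.

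\emph{Step 1: truncation.} Let $G\in C^\infty([0,\infty))$ vanish near $0$ and be constant on $[2^m,\infty)$. If $0\leq U\in L^1_\loc$ and $\Delta U$ is a measure, we claim that
\begin{equation}\label{eq:trunc}
\|\Delta(\chi G(U))\|_\cM\lesssim|\Delta U|(B)+\int_B\min\{U,1\}.
\end{equation}
By mollification we may assume that $U$ is smooth. Let $H(r):=\int_0^r(2^m-z)^+\d z$, and let $0\leq\tilde\chi\in C_c^\infty(B)$ equal $1$ on the support of $\chi$. Then
\[
\int\tilde\chi\,\one_{\{U<2^m\}}|\nabla U|^2=\int\tilde\chi H'(U)\Delta U-\int H(U)\Delta\tilde\chi
\]
is bounded by the right-hand side of \eqref{eq:trunc}. The claim follows on expanding $\Delta(\chi G(U))$ and using $|G(U)|+|G'(U)|^2\lesssim\min\{U,1\}$.

\emph{Step 2: a single piece.} Fix $\sigma\in(s,2/q)$ and $\eps>0$ with $\eps\leq q-1$ and $\eps d\leq2-\sigma q$. Put $F(y):=\min\{y^{\sigma q/2},y^{1+\eps}\}$. Let $h$ be supported in $B$, with $|h|\lesssim1$ and $\|\Delta h\|_\cM\lesssim y$. Convolution with the fundamental solution shows that $\|h\|_1\lesssim y$. The inhomogeneous Littlewood--Paley blocks $h_j$, $j\geq0$, therefore satisfy
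\[
\|h_j\|_1\lesssim\min\{1,4^{-j}y\},\qquad\|h_j\|_\infty\lesssim\min\{1,2^{jd}y\}.
\]
Hence $2^{j\sigma q}\|h_j\|_q^q\lesssim F(y)$ for all $j$, and consequently
\begin{equation}\label{eq:piece}
\|\square_zh\|_q^q\lesssim F(y)\min\{1,|z|\}^{\sigma q}.
\end{equation}

\emph{Step 3: the decomposition.} Choose $0\leq\psi\in C_c^\infty((\frac12,2))$ with $\sum_{k\in\Z}\psi(2^kr)=1$ for $r>0$, and let $S(r):=\int_0^r\psi$. For $k\geq0$ and $i\in\Z^d$ define
\begin{gather*}
\eta_k:=2^{-k},\qquad r_k:=\eta_k^{b/2},\qquad v_k:=\eta_kS(v/\eta_k),\\
B_{k,i}:=r_k(i+B),\qquad y_{k,i}:=\frac{\mu(B_{k,i})}{\eta_kr_k^d}.
\end{gather*}
Then $v=\sum_{k\geq0}v_k$ and $v_k(x)=\eta_k\sum_ih_{k,i}(x/r_k-i)$, where $h_{k,i}:=\chi S(V)$ with $V(x):=v(r_k(x+i))/\eta_k$. Since $r_k^2=\eta_k^b$, we have $|\Delta V^m|(B)+\int_BV=y_{k,i}$. Applying \eqref{eq:trunc} with $U=V^m$ and $G(r)=S(r^{1/m})$ gives $\|\Delta h_{k,i}\|_\cM\lesssim y_{k,i}$.

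For fixed $k$ the balls $B_{k,i}$ have bounded overlap, so \eqref{eq:piece} yields
\[
\|\square_zv_k\|_q^q\lesssim\eta_k^{q-1}\gamma_k\min\{1,|z|/r_k\}^{\sigma q},\qquad\gamma_k:=\eta_kr_k^d\sum_iF(y_{k,i}).
\]
By assumption $\eta_k^{q-1}\leq r_k^{sq}$. With $\varpi(r):=\min\{r^{\sigma-s},r^{-s}\}$ it follows that
\[
|z|^{-s}\|\square_zv\|_q\lesssim\sum_k\gamma_k^{1/q}\varpi(|z|/r_k).
\]
Both $\sum_k\varpi(|z|/r_k)$ and $\int\varpi(|z|/r_k)|z|^{-d}\d z$ are uniformly bounded. H\"older's inequality thus gives $[v]_{s,q}^q\lesssim\sum_k\gamma_k$.

\emph{Step 4: covering.} Let $\lambda>0$ and consider the balls $B_{k,i}$ with $y_{k,i}>\lambda$. There are finitely many for each $k$. Selecting greedily in order of decreasing radius, we find a disjoint subfamily such that each of these balls meets a selected ball of at least the same radius. A selected ball $B_{k,i}$ meets at most $C(r_k/r_l)^d$ balls of generation $l\geq k$. The sum of $\eta_lr_l^d$ over all these balls is at most
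\[
C\sum_{l\geq k}\eta_lr_k^d\lesssim\eta_kr_k^d\leq\lambda^{-1}\mu(B_{k,i}).
\]
Therefore $\sum_{y_{k,i}>\lambda}\eta_kr_k^d\lesssim\lambda^{-1}\mu(\R^d)$, and
\[
\sum_k\gamma_k\lesssim\mu(\R^d)\int_0^\infty\frac{F'(\lambda)}\lambda\d\lambda.
\]
The integral converges because $\sigma q/2<1<1+\eps$.
\end{proof}

\section{Regularity}\label{sec:reg}

We now prove the sufficiency part of Theorem \ref{thm:main}. By lower semicontinuity of the norms, it is enough to prove uniform bounds for regular solutions.

\subsection{The range (A)}

\begin{lemma}\label{lem:space}
Let $s\neq1$ and $q$ be as in Proposition \ref{prop:interp}. Then $\|u(t)\|_{W^{s,q}}^q\lesssim t^{-sq/2}$ for $0<t\leq T$.
\end{lemma}

\begin{proof}
We have $(u^\pm)^m=G(\pm w)$, where $G(r):=\phi^{-1}(r^+)^m$. The derivative $G'(r)=m(1-\phi^{-1}(r))^a\one_{\{r>0\}}$ has total variation $2m$, and $G(r)=\int_{[0,\infty)}(r-c)^+\d G'(c)$. By \eqref{eq:kato} and \eqref{eq:CP}, $\|\Delta(u^\pm(t))^m\|_\cM\lesssim t^{-1}$. Now apply Proposition \ref{prop:interp} to $u^\pm(t)$ and use $\|u(t)\|_q^q\leq\|u(t)\|_1$.
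\end{proof}

\begin{proof}[Proof of sufficiency of (A)]
Choose $\alpha$ with $\sigma_tp<\alpha<1-\sigma_xp/2$. We claim that for $0<t'<t\leq T$,
\begin{equation}\label{eq:A}
\begin{aligned}
\|u(t)\|_{W^{\sigma_x,p}}^p&\lesssim t^{-\sigma_xp/2},\\
\|u(t)-u(t')\|_{W^{\sigma_x,p}}^p&\lesssim(t')^{-\sigma_xp/2}\min\Big\{1,\frac{t-t'}{t'}\Big\}^\alpha.
\end{aligned}
\end{equation}
By \eqref{eq:CP}, $\|u(t)-u(t')\|_1\lesssim\min\{1,(t-t')/t'\}$. As $|u|\leq1$, this proves the claim if $\sigma_x=0$. If $\sigma_x>0$, then $p>1$, and we define $q,s,\vartheta$ by
\[
q-1=\frac{p-1}{1-\alpha},\qquad sq=\frac{\sigma_xp}{1-\alpha},\qquad1-\vartheta=\frac\alpha p.
\]
Then $sq<2$, and $\sigma_x\leq\kappa_x$ is equivalent to $sq\leq2(q-1)/b$. Changing $\alpha$ slightly, we may assume that $s\neq1$. Since $\vartheta s=\sigma_x$ and $1/p=1-\vartheta+\vartheta/q$, the claim follows from \eqref{eq:GN} and Lemma \ref{lem:space}.

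The first bound in \eqref{eq:A} is integrable in $t$. If $\sigma_t>0$, the second gives
\[
\int_0^T\int_{t'}^T\frac{\|u(t)-u(t')\|_{W^{\sigma_x,p}}^p}{(t-t')^{1+\sigma_tp}}\d t\d t'\lesssim\int_0^T(t')^{-\sigma_tp-\sigma_xp/2}\d t'<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pme}]
The following estimates are classical, see \cite{BC81b} and \cite[Chapter 9]{Va07}:
\begin{gather*}
\|u(t)\|_\infty\lesssim t^{-d/(db+2)},\qquad\|\Delta(|u|^bu)(t)\|_\cM\lesssim t^{-1},\\
\|u(t)-u(t')\|_1\lesssim\min\{1,(t-t')/t'\}.
\end{gather*}
For $\sigma_x=\kappa_x$ the preceding proof uses $sq=2(q-1)/b$. In this case both sides of \eqref{eq:interp} are homogeneous of degree $q$ in $v$, so the inequality holds for all bounded $v\geq0$. Also $\|u(t)\|_q^q\lesssim t^{-(q-1)/b}=t^{-sq/2}$ on $(0,T]$. With Kato's inequality we recover Lemma \ref{lem:space}, and the preceding proof applies.
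\end{proof}

\subsection{The range (B)}

Fix a smooth partition of unity $(\psi_k)$ on $(-1,1)\setminus\{0\}$ of Whitney type. That is, $\psi_k$ is supported in an interval $J_k$ of length $\ell_k\eqsim\dist(J_k,\{0,\pm1\})$, we have $|\psi_k'|\lesssim\ell_k^{-1}$, and there are boundedly many intervals of each dyadic length. On $J_k$ we have $\phi'\eqsim D_k$, where $\ell_k^b\lesssim D_k\lesssim\ell_k^{-a}$. Put $v_k:=\int_0^u\psi_k$, so that $u=\sum_kv_k$ and $|v_k|\leq\ell_k$.

\begin{lemma}\label{lem:half}
Uniformly in $k$,
\[
D_k\iint|\nabla v_k|^2\lesssim\ell_k,\qquad\int_0^T\int_0^T\frac{\|v_k(t)-v_k(s)\|_2^2}{|t-s|^2}\d s\d t\lesssim\ell_k\log\frac2{\ell_k}.
\]
\end{lemma}

For $a\geq2$ the energy $\int_{\R^d}\int_0^{u_0}\phi$ may be infinite, and \eqref{eq:second} cannot be used globally near $t=0$. We use it where Proposition \ref{prop:pressure} bounds $w$, and show that the remaining region carries little dissipation.

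\begin{proof}
We drop the index $k$. Let $e:=\one_J(u)\phi'(u)|\nabla u|^2$, so that $\iint e\lesssim\ell$ by \eqref{eq:flux}. We have $\p_tv=\nabla\cdot\mathbf F+\mu$, where
\[
\mathbf F:=\psi(u)\nabla w,\qquad\mu:=\psi(u)f(u)-\psi'(u)\phi'(u)|\nabla u|^2,
\]
and
\begin{equation}\label{eq:e}
D^{-1}|\mathbf F|^2+D|\nabla v|^2+\ell|\mu|\lesssim e+\ell|u|.
\end{equation}
This proves the first estimate. The second integral equals $2\int_0^1\omega(\lambda)\d\lambda/\lambda$, where
\[
\omega(\lambda):=\iint\frac{|v(t,x)-v((1-\lambda)t,x)|^2}{\lambda t}.
\]
Let $\omega_\xi(\lambda)$ be the same integral with an additional weight $\xi(t,x)^2$. In Steps 1--3 we assume $\lambda\leq\frac12$ and write $s:=(1-\lambda)t$.

\emph{Step 1: a weighted estimate.} Let $0\leq\xi\leq1$ be non-increasing in $t$ and Lipschitz in $x$. As in \cite{AL83}, integrate the equation for $v$ over $(s,t)$ and test with $\xi(t)^2(v(t)-v(s))$. Set $H(\tau):=\int\xi(\tau)^2(e+\ell|u|)(\tau)\d x$. By \eqref{eq:e}, Young's inequality and $|v|\leq\ell$,
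\[
\int\xi(t)^2|v(t)-v(s)|^2\lesssim\int_s^t\big(H(\tau)+H(t)+H(s)+D\ell^2\|\nabla\xi(t)\|_2^2\big)\d\tau.
\]
Dividing by $\lambda t=t-s$ and integrating in $t$, we find
\begin{equation}\label{eq:weighted}
\omega_\xi(\lambda)\lesssim\iint\xi^2(e+\ell|u|)+D\ell^2\iint|\nabla\xi|^2.
\end{equation}
In particular, $\xi=1$ gives $\omega(\lambda)\lesssim\ell$.

Choose $c>0$, independent of $k$, so small that $0<\delta\leq c\ell$ implies $\delta\leq\frac14$ and $J\subset[-1+2\delta,1-2\delta]$. For such $\delta$ we have $\delta^b\lesssim D\lesssim\delta^{-a}$. In the next two steps we prove
\begin{equation}\label{eq:decay}
\omega(\lambda)\lesssim\delta+\lambda\delta^{-\beta},\qquad0<\delta\leq c\ell,
\end{equation}
for some $\beta=\beta(a,b)>0$.

\emph{Step 2: the region where $w$ may be large.} Take $\Omega_\pm,R_\pm,R$ from Proposition \ref{prop:pressure}. Let $\Lambda:=\delta^{-a-2}$, $\Gamma(r):=\min\{1,(r-1)^+\}$ and
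\[
\xi_\pm:=\Gamma\big(R_\pm/\sqrt{\Lambda t}\big),\qquad\xi:=\max\{\xi_+,\xi_-\}.
\]
Since $R_\pm\lesssim1$, the function $\xi_\pm$ vanishes outside $(0,C/\Lambda)\times\Omega_\pm$. Moreover $|\nabla\xi_\pm|^2\leq(\Lambda t)^{-1}$, and $\nabla\xi_\pm$ vanishes unless $R_\pm^2/4\leq\Lambda t\leq R_\pm^2$. Hence
\begin{equation}\label{eq:xi}
\iint\xi_\pm^2+\iint|\nabla\xi_\pm|^2\lesssim\Lambda^{-1}.
\end{equation}

Let $\Theta$ be the continuous, piecewise affine function that equals $0$ on $[-1,-1+\delta]$ and on $[\sup J,1]$, equals $-1$ on $[-1+2\delta,\inf J]$, and is affine on the two remaining intervals. Its primitive $E(r):=-\int_r^1\Theta$ satisfies $0\leq E(r)\leq1-r$. Test the equation with $\xi_+^2\Theta(u)$ on $(\eps,T)$ and let $\eps\to0$. Since $\p_t\xi_+\leq0$, we obtain
\begin{align*}
\frac1\ell\iint\xi_+^2e\leq{}&\int_{\Omega_+}(1-u_0)+L\iint\xi_+^2+2\|\nabla\xi_+\|_{L^2(Q)}\|\Theta(u)\nabla w\|_{L^2(Q)}\\
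&+\frac1\delta\iint\xi_+^2\one_{\{-1+\delta<u<-1+2\delta\}}\phi'(u)|\nabla u|^2.
\end{align*}
The first two terms are $\lesssim\delta$ by \eqref{eq:Omega} and \eqref{eq:xi}. By \eqref{eq:flux}, $\|\Theta(u)\nabla w\|^2_{L^2(Q)}\lesssim\phi(1-\delta)\leq\delta^{-a}$, so the third term is $\lesssim(\delta^{-a}/\Lambda)^{1/2}=\delta$. The last term is $\lesssim\delta+\Lambda^{-1}$ by \eqref{eq:flux} with $t\leq C/\Lambda$. The same argument applies to $\xi_-$. Therefore \eqref{eq:weighted} gives
\[
\omega_\xi(\lambda)\lesssim\delta+(1+D)\Lambda^{-1}\lesssim\delta.
\]

\emph{Step 3: the complementary region.} Suppose first that $a>1$, and let $\zeta:=1-\Gamma\big(R/(3\sqrt{\Lambda t})\big)$. If $\xi(t,x)<1$, then $\zeta(\tau,x)=1$ for $t/2\leq\tau\leq t$. Using $|v(t)-v(s)|^2\leq\lambda t\int_s^t|\p_tv|^2$ at these points, we get
\begin{equation}\label{eq:good}
\omega(\lambda)\lesssim\omega_\xi(\lambda)+\frac\lambda D\iint t\zeta^2\phi'(u)|\p_tu|^2.
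\end{equation}
On the support of $\zeta$ we have $|w|\lesssim\Lambda$ by \eqref{eq:local}. Hence $\phi'(u)\lesssim(1+|w|)^{a/(a-1)}\lesssim\Lambda^{a/(a-1)}$ there. By \eqref{eq:flux}, the integral of $|\nabla w|^2$ over this support is $\lesssim\Lambda$. Furthermore, $|\p_t(t\zeta^2)|+t|\nabla\zeta|^2\lesssim1$.

Apply \eqref{eq:second} with $\theta=t\zeta^2$ and use
\[
|\p_tw\,\nabla\theta\cdot\nabla w|\leq\tfrac12\theta\phi'(u)|\p_tu|^2+2t\phi'(u)|\nabla\zeta|^2|\nabla w|^2.
\]
The terms containing $L$ are $\lesssim1$ by Proposition \ref{prop:pressure}. Thus the integral in \eqref{eq:good} is $\lesssim\Lambda^{1+a/(a-1)}$, and \eqref{eq:decay} follows.

If $a=1$, we use \eqref{eq:good} with $\zeta=1$. In this case $\int_0^r\phi\lesssim|r|$, so testing the equation with $w$ gives $\iint|\nabla w|^2\lesssim M+\|w\|_{L^1(Q)}\lesssim1$. By \eqref{eq:second} with $\theta=t$, the integral in \eqref{eq:good} is $\lesssim1$, and \eqref{eq:decay} follows again.

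\emph{Step 4: conclusion.} Take $\delta=\lambda^{1/(1+\beta)}$ in \eqref{eq:decay} if this number is at most $c\ell$, and use Step 1 otherwise. This gives $\omega(\lambda)\lesssim\min\{\ell,\lambda^{1/(1+\beta)}\}$ for $\lambda\leq\frac12$. Hence $\int_0^{1/2}\omega(\lambda)\d\lambda/\lambda\lesssim\ell\log(2/\ell)$.

For $\lambda>\frac12$ write $1-\lambda=(1-\lambda')^n$ with $\lambda'\leq\frac12$ and $n=\lceil-\log_2(1-\lambda)\rceil$. The triangle inequality and the dilation invariance of $\mathrm dt/t$ give $\lambda\omega(\lambda)\leq n^2\lambda'\omega(\lambda')\lesssim n^2\ell$. Since $n^2$ is an integrable function of $\lambda$, the proof is complete.
\end{proof}

\begin{proof}[Proof of sufficiency of (B)]
Let $\vartheta:=\sigma_xp/2\in[0,1]$, so that $\sigma_tp=1-\vartheta$. The lower order parts of the norm are covered by (A), so we only estimate the leading seminorm. Since $p\geq2$ and $|v_k|\leq\ell_k$, Lemma \ref{lem:half} and Plancherel's theorem give
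\begin{align*}
X_k&:=\int_0^T\int_0^T\frac{\|v_k(t)-v_k(s)\|_p^p}{|t-s|^2}\d s\d t\lesssim\ell_k^{p-1}\log\frac2{\ell_k},\\
Y_k&:=\int_0^T\int_{\R^d}\frac{\|\square_zv_k(t)\|_p^p}{|z|^{d+2}}\d z\d t\lesssim\ell_k^{p-2}\iint|\nabla v_k|^2\lesssim\frac{\ell_k^{p-1}}{D_k}.
\end{align*}
The $p$-th power of the leading seminorm of $v_k$ is $X_k$ if $\vartheta=0$, and is comparable to $Y_k$ if $\vartheta=1$. For $0<\vartheta<1$ it is comparable to
\[
\int_0^T\int_0^T\int_{\R^d}\frac{\|\square_z(v_k(t)-v_k(s))\|_p^p}{|z|^{d+2\vartheta}|t-s|^{2-\vartheta}}\d z\d s\d t.
\]
Where $|z|^2\geq D_k|t-s|$ we discard the difference in space, and elsewhere we discard the difference in time. This bounds the integral by $C(D_k^{-\vartheta}X_k+D_k^{1-\vartheta}Y_k)$. In all cases we arrive at the bound
\[
CD_k^{-\vartheta}\ell_k^{p-1}\log\frac2{\ell_k}\lesssim\ell_k^{p-1-b\vartheta}\log\frac2{\ell_k}.
\]
The exponent $p-1-b\vartheta$ is positive because $\sigma_x<\kappa_x$. Hence the seminorms of the $v_k$ are summable.
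\end{proof}

\section{Optimality}\label{sec:opt}

Assume that every solution with $u_0\in L^1(\R^d;[0,\frac34])$ belongs to $W^{\sigma_t,p}(0,T;W^{\sigma_x,p}(\R^d))$. We show that (A) or (B) holds. The spaces decrease with $\sigma_t$ and $\sigma_x$, and the pairs $(1,0)$ and $(0,2)$ never satisfy (A) or (B). So we may assume $\sigma_t\leq1$ and $\sigma_x\leq2$. Define
\[
\cN_T(u):=\int_0^T\sup_{z\neq0}\frac{\|\square_z(u(t)-u(t/2))\|_p^p}{|z|^{\sigma_xp}}\,\frac{\mathrm dt}{t^{\sigma_tp}}.
\]
Then $\cN_T(u)\lesssim\|u\|^p_{W^{\sigma_t,p}(0,T;W^{\sigma_x,p})}$. For $\sigma_t=0$ this is clear. For $\sigma_t=1$ write $u(t)-u(t/2)$ as the integral of $\p_tu$. For $0<\sigma_t<1$ insert $u(s)$ and average over $s\in(t/2,t)$. By Fatou's lemma, $\cN_T$ is lower semicontinuous with respect to convergence in $L^1(\R^d)$ for almost every $t$.

Let $\mathscr D$ be the set of $u_0\in C_c^\infty(\R^d)$ with values in $[0,\frac34]$.

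\subsection{A uniform estimate and scaling}

\begin{lemma}\label{lem:uniform}
There are $\eps_0,C_1>0$ such that $\cN_T(u)\leq C_1\|u_0\|_1$ for all $u_0\in\mathscr D$ with $\|u_0\|_1\leq\eps_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:regular} these solutions have compact support. A sum of such solutions with separated supports and summable masses is again a solution.

Suppose that there are solutions $u_k$ with data in $\mathscr D$, mass at most $2^{-k}$, and $\cN_T(u_k)>k$. The last inequality persists if the supremum is restricted to $|z|\leq Z_k$ with $Z_k$ large. Translate the $u_k$ so that the support of each is at distance more than $4Z_k$ from all the others. Their sum then has $\cN_T=\infty$, contrary to our assumption.

Hence $\cN_T(u)\leq C_0$ whenever $\|u_0\|_1\leq\eps_0$, for suitable $\eps_0,C_0$. Apply this to the sum of $n=\lfloor\eps_0/\|u_0\|_1\rfloor$ translates of $u$ and let their distances tend to infinity. This gives $n\cN_T(u)\leq C_0$.
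\end{proof}

We now use the two scalings of the porous medium equation, cf.\ \cite[Section 3]{GST20}. Let $0\leq U_0\in C_c^\infty(\R^d)$ be non-zero, let $\eta\in(0,1]$ satisfy $\eta U_0\leq\frac34$, and let $\tau>0$ be small. Put $r:=(\tau\eta^b)^{1/2}$. The solution with initial value $\eta U_0(\cdot/r)$ is $\eta U^{\eta,\tau}(t/\tau,x/r)$, where $U^{\eta,\tau}$ solves
\[
\p_tU=\Delta\big(\eta^{-m}\phi(\eta U)\big)+\tau\eta^{-1}f(\eta U),\qquad U(0)=U_0.
\]
Lemma \ref{lem:uniform} becomes
\begin{equation}\label{eq:scaling}
\cN_{T/\tau}(U^{\eta,\tau})\leq C_1\|U_0\|_1\,\eta^{bp(\sigma_x-\kappa_x)/2}\,\tau^{p(\sigma_t+\sigma_x/2)-1}.
\end{equation}
By Proposition \ref{prop:mild}, $U^{\eta,\tau}$ converges in $L^1$, locally uniformly in time, in the following two regimes. If $\eta=1$ and $\tau\to0$, the limit $U$ solves $\p_tU=\Delta\phi(U)$. If $\eta,\tau\to0$, it solves $\p_tU=\frac1m\Delta U^m$. In both cases $\cN_\infty(U)>0$. Otherwise $U(t)=U(t/2)$ for all $t$, so $U$ would be stationary, which is impossible for non-zero data with compact support.

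Taking $\eta=1$ and $\tau\to0$ in \eqref{eq:scaling}, and then $\tau=1/|\log\eta|$ and $\eta\to0$, we conclude that
\begin{equation}\label{eq:necessary}
\sigma_t+\frac{\sigma_x}2\leq\frac1p\qquad\text{and}\qquad\sigma_x\leq\kappa_x.
\end{equation}

Suppose that equality holds in both. Then $\cN_\infty(U)\leq C_1\|U_0\|_1$ for the solutions of $\p_tU=\frac1m\Delta U^m$ with $0\leq U_0\in C_c^\infty$, and by density for all $0\leq U_0\in L^1$. Apply this to $\mathcal B(\cdot+\eps)$, where
\[
\mathcal B(t,x)=t^{-d/(db+2)}\mathcal B\big(1,t^{-1/(db+2)}x\big)
\]
is a Barenblatt solution, and let $\eps\to0$. We obtain $\cN_\infty(\mathcal B)<\infty$. But for $(\sigma_t,\sigma_x)=(\kappa_t,\kappa_x)$, self-similarity shows that the integrand of $\cN_\infty(\mathcal B)$ equals $c/t$ with $c\in(0,\infty]$. This contradiction excludes the corner.

\subsection{The slanted edge for $p<2$}

It remains to show that $\sigma_t+\sigma_x/2=1/p$ forces $p\geq2$. Assume this equality. By \eqref{eq:scaling} with $\eta=1$ and $\tau\to0$, all solutions of $\p_tu=\Delta\phi(u)$ with data in $\mathscr D$ satisfy
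\begin{equation}\label{eq:edge}
\cN_1(u)\leq C_1\|u_0\|_1.
\end{equation}
From now on $f=0$. We add oscillations of amplitude $\eps$ at about $\eps^{-2}$ widely separated frequencies, each of which contributes $c\eps^p$ to $\cN_1$. Write $B_r:=B(0,r)$, and fix $\chi\in C_c^\infty((\frac14,\frac34))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[\frac38,\frac58]$.

\begin{lemma}\label{lem:osc}
There are $c,\eps_1>0$ with the following property. Let $u_0\in\mathscr D$ be supported in $B_2$ and satisfy $\int\chi(u_0)\geq\frac12|B_1|$, and let $0<\eps\leq\eps_1$. Then for arbitrarily large $n$ the solution $u^n$ with initial value
\[
u_0^n:=u_0+\eps\chi(u_0)\cos(nx_1)\in\mathscr D
\]
satisfies $\cN_1(u^n)\geq\cN_1(u)+c\eps^p$.
\end{lemma}

\begin{proof}
For small $\eps_1$ we have $u_0^n\in\mathscr D$. Below, the constants $c,C$ are independent of $u_0,\eps$ and $n$, while the terms $O(\cdot)$ and $o(1)$, as $n\to\infty$, may depend on $u_0$ and $\eps$.

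\emph{Step 1: short times.} Let
\[
U^n:=u_0+\eps\chi(u_0)e^{-n^2\phi'(u_0)t}\cos(nx_1).
\]
On the support of $\chi(u_0)$, the values of $u_0$ and $U^n$ lie in $[\frac14,\frac34]$, where $\phi$ is smooth and $\phi'\eqsim1$. There, for $t\leq n^{-2}$,
\[
\p_tU^n=\phi'(u_0)\Delta U^n+O(n),\qquad|\Delta U^n|\leq\eps n^2+O(n),\qquad|\nabla U^n|\leq\eps n+O(1).
\]
Off that support $U^n=u_0$. It follows that $\|\p_tU^n-\Delta\phi(U^n)\|_1\leq C\eps^2n^2+O(n)$. By Proposition \ref{prop:mild}(ii),
\[
\|u^n(t)-U^n(t)\|_1\leq C\eps^2+o(1),\qquad t\leq n^{-2}.
\]
Let $z:=(\pi/n,0,\ldots,0)$ and $\frac12n^{-2}\leq t\leq n^{-2}$. Then
\[
\|\square_z(U^n(t)-U^n(t/2))\|_{L^1(B_3)}\geq c\eps\int\chi(u_0)|\cos(nx_1)|\d x-o(1).
\]
The last integral tends to $\frac2\pi\int\chi(u_0)$. For small $\eps_1$ and large $n$, H\"older's inequality thus gives $\|\square_z(u^n(t)-u^n(t/2))\|_p\geq c\eps$. These times contribute at least $c\eps^pn^{\sigma_xp+2\sigma_tp-2}=c\eps^p$ to $\cN_1(u^n)$.

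\emph{Step 2: later times.} Let $E_n(t):=\int_0^t(\phi(u^n)-\phi(u))$. Then $u^n-u=u_0^n-u_0+\Delta E_n$. Testing with $\p_tE_n$, as in Ole\u{\i}nik's uniqueness proof, gives
\[
\int_0^1\int(u^n-u)(\phi(u^n)-\phi(u))\leq\int(u_0^n-u_0)E_n(1).
\]
The functions $E_n(1)$ are supported in a fixed ball and have bounded Laplacians, so they are precompact in $L^2$. Since $u_0^n\to u_0$ weakly in $L^2$, the right-hand side tends to $0$. The left-hand side dominates $c\int_0^1\|u^n-u\|_{m+1}^{m+1}$.

Along a subsequence we therefore have $u^n(t)\to u(t)$ in $L^1$ for almost every $t\in(0,1)$. By Fatou's lemma, the contribution of the times $t>n^{-2}$ to $\cN_1(u^n)$ has lower limit at least $\cN_1(u)$, which is finite by \eqref{eq:edge}. Adding the two contributions proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $u_{0,0}\in\mathscr D$ be supported in $B_2$ and equal to $\frac12$ on $B_1$. Starting from it, apply Lemma \ref{lem:osc} repeatedly with a fixed $\eps$ to produce data $u_{0,1},u_{0,2},\ldots$. By the Riemann--Lebesgue lemma, each frequency can be chosen so large that
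\[
\|u_{0,k+1}-u_{0,0}\|_2^2\leq\|u_{0,k}-u_{0,0}\|_2^2+\eps^2|B_2|.
\]
As long as $k\leq c_0\eps^{-2}$, where $c_0:=|B_1|/(128|B_2|)$, Chebyshev's inequality shows that $|u_{0,k}-\frac12|\leq\frac18$ on at least half of $B_1$. The lemma then remains applicable.

After $\lfloor c_0\eps^{-2}\rfloor$ steps we have a solution with data in $\mathscr D$, supported in $B_2$, for which $\cN_1\geq c\eps^p\lfloor c_0\eps^{-2}\rfloor$. By \eqref{eq:edge} this quantity stays bounded as $\eps\to0$. Hence $p\geq2$. Together with \eqref{eq:necessary} and the exclusion of the corner, this shows that (A) or (B) holds.
\end{proof}

\end{document}
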